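\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title{Bounded gaps between almost-prime values of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We write $\Omega(n)$ for the number of prime factors of $n$, counted with
multiplicity. Let $a_1<a_2<\cdots$ be the positive integers $a$ with
$\Omega(a^2+1)\le 2$. Iwaniec \cite{I1} proved that $\gg x/\log x$ of them lie
below $x$, so that $a_{j+1}-a_j\ll\log a_j$ infinitely often. We shall show that
this sequence has bounded gaps. In fact there is an absolute constant $C$ such
that for every $m\ge1$
\begin{equation}
\liminf_{j\to\infty}\,(a_{j+m}-a_j)\le e^{Cm}. \label{gaps}
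\end{equation}

This is one case of a statement about arbitrary polynomials. Call
$(f_1,\dots,f_k)$ \emph{admissible} if the $f_i$ are distinct irreducible
polynomials in $\Z[X]$ with positive leading coefficients, and no prime divides
$f_1(n)\cdots f_k(n)$ for every $n$. Put
\[
r_2=2,\qquad r_g=g+1\quad(g\ge3).
\]
A single admissible polynomial of degree $g$ takes infinitely many values with
at most $r_g$ prime factors. For $g\ge3$ this is due to Bukhstab \cite{B} and
Richert \cite{R}, and for $g=2$ to Iwaniec \cite{I1} and Lemke Oliver
\cite{LO}. No smaller value of $r_g$ is known. Our main theorem attains the same
bounds for many polynomials at once.

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $m\ge1$,
$G\ge2$ and $k\ge e^{CGm}$. Let $(f_1,\dots,f_k)$ be admissible, with
$2\le\deg f_i\le G$ for all $i$. Then, for large $x$, there are
$\gg x(\log x)^{-k}$ integers $n\in(x,2x]$ such that at least $m+1$ indices $i$
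satisfy
\begin{equation}
\Omega(f_i(n))\le r_{\deg f_i}\qquad\text{and}\qquad
p\mid f_i(n)\ \Rightarrow\ p>x^{1/5}. \label{good}
\end{equation}
The implied constant depends on the polynomials.
\end{theorem}

At the end of Section 3 we apply this to the translates of one polynomial and
obtain Theorem 2, which contains \eqref{gaps}. Theorem 3, in the fourth section,
shows that clusters shorter than any fixed fraction of the average spacing occur
with positive frequency. We have not tried to make $C$ small, and the argument
does not produce prime values.

Hypothesis H of Schinzel and Sierpi\'nski \cite{SS} predicts that all members of
an admissible tuple are simultaneously prime infinitely often. In particular
$n^2+1$ and $(n+2)^2+1$ should both be prime for infinitely many $n$, a case
studied by Shanks \cite{Sh}. For linear polynomials the work of Goldston, Pintz
and Y{\i}ld{\i}r{\i}m \cite{GPY1} and of Zhang \cite{Z} led to the theorem of
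Maynard \cite{M1} and Tao: infinitely often, $m+1$ members of a sufficiently
large admissible tuple are prime. Theorem 1 is the counterpart in higher degree,
with primes replaced by the best almost primes known for one polynomial.

Earlier results on tuples of nonlinear polynomials in one variable come from the
weighted sieve of dimension $k$ (see \cite[Chapter 10]{HR} and \cite{DH}). They
bound $\Omega(f_1(n)\cdots f_k(n))$ by a quantity which, for fixed degree, grows
like $k\log k$. Li and Pan \cite{LP} combined the Maynard--Tao weights with
almost-prime conditions on linear forms, and there too the number of prime
factors allowed grows with the size of the cluster. As far as we know,
\eqref{gaps} was open even for $m=1$.

Let us describe the method. We seek a divisor sum $\Lambda(n)$ for which
\begin{equation}
\sum_{n}\bigl(Z(n)-m\bigr)\Lambda(n)^2>0, \label{aim}
\end{equation}
where $Z(n)$ is the number of indices satisfying \eqref{good}. Our $\Lambda$ is
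a discrete version of the weight of Maynard and Tao. Its level is a very small
power of $x$, which still allows a gain of order $\log k$. The values
\eqref{good} are detected by the linear sieve with Richert's weights \cite{R}.

Two difficulties arise. The first is that $\Lambda$ and the linear sieve involve
the same small primes. We therefore restrict \eqref{aim} to those $n$ for which
$f_1(n)\cdots f_k(n)$ has no prime factor below $x^\delta$. This restriction,
and the fact that it makes sieve weights bounded, come from Pintz \cite{P} and
from Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY4}; see also \cite{M2}. Here
we impose it from the start. Every divisor sum is then at most
$e^{O(1/\delta)}$, while the error in the fundamental lemma decays faster than
exponentially in $1/\delta$. As a result the $k$ polynomials can be treated as
independent.

The second difficulty is that $r_2=2$ needs a level of distribution greater than
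$x$, and we need it inside arithmetic progressions whose modulus is a power of
$x$. Without the progression, Iwaniec \cite{I1} reached the exponent $16/15$,
and de la Bret\`eche and Drappeau \cite{BD} reached $1+25/178$. Stronger
bilinear estimates are in \cite{Me} and \cite{GM}. We prove the weaker exponent
$11/10$ with the required uniformity. The proof follows the dispersion argument
of \cite{I1} and the description of quadratic congruences by $\SL(\Z)$ used in
\cite{DFI} and \cite{GM}.

\section{Some preliminaries}

In this section $f$ is a fixed admissible polynomial of degree $g\ge2$, and
$\rho(d)$ is the number of its roots modulo $d$. We use the standard facts that
$\rho(d)\ll d^{\epsilon}$, that $\rho(p^2)=\rho(p)\le g$ for large $p$, and that
by the prime ideal theorem
\begin{equation}
\sum_{p\le t}\frac{\rho(p)\log p}{p}=\log t+O(1). \label{pit}
\end{equation}

We quote two sieve results. The first is the fundamental lemma
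\cite[Theorem 19.1]{K}.

\begin{lemma}
Let $A\ge1$, $z\ge2$ and $s\ge s_0(A)$. There are numbers
$\lambda_e^\pm\in[-1,1]$, supported on the squarefree $e\le z^s$ composed of
primes below $z$, such that
\[
\sum_{e\mid n}\lambda_e^-\le \mathbf 1(n\text{ has no prime factor below }z)
\le\sum_{e\mid n}\lambda_e^+
\]
for all $n\ge1$. For every multiplicative $\varrho$ with
$0\le\varrho(p)\le\min(A,p-1)$ they satisfy
\[
\sum_e\lambda_e^\pm\frac{\varrho(e)}e=\bigl(1+O_A(s^{-s/2})\bigr)
\prod_{p<z}\Bigl(1-\frac{\varrho(p)}p\Bigr).
\]
\end{lemma}

The second consists of two cases of Iwaniec's linear sieve \cite{I2}; see also
\cite[Chapter 12]{FI} and \cite[Lemma 2.2]{W}. Its density hypothesis follows
from \eqref{pit}. A real function is \emph{well factorable of level $Y$} if,
whenever $Y=Y_1Y_2$ with $Y_1,Y_2\ge1$, it is the Dirichlet convolution of two
real functions bounded by $1$ and supported on $[1,Y_1]$ and $[1,Y_2]$.

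\begin{lemma}
Let $(c_n)$ be a finitely supported sequence of nonnegative numbers, let $X>0$,
and let $\mathcal P$ be a set of primes. Let $P(z)$ be the product of the primes
of $\mathcal P$ below $z$, and put
\begin{gather*}
E(d)=\sum_{d\mid f(n)}c_n-X\frac{\rho(d)}d,\qquad
S(z)=\sum_{(f(n),P(z))=1}c_n,\\
V_f(z)=\prod_{p\mid P(z)}\Bigl(1-\frac{\rho(p)}p\Bigr).
\end{gather*}
For $\epsilon>0$ and $Y\ge Y_0(\epsilon,f)$ we have
\begin{align*}
S(Y^{1/3})&\le XV_f(Y^{1/3})\Bigl(\frac{2e^\gamma}3+\epsilon\Bigr)
+\sum_l\sum_{d\mid P(Y^{1/3})}\chi_l^+(d)E(d),\\
S(Y^{1/4})&\ge XV_f(Y^{1/4})\Bigl(\frac{e^\gamma\log3}2-\epsilon\Bigr)
-\sum_l\sum_{d\mid P(Y^{1/4})}\chi_l^-(d)E(d).
\end{align*}
Here $l$ takes $O_\epsilon(1)$ values, and the $\chi^\pm_l$ are well factorable
of level $Y$.
\end{lemma}

Next we put the classical hyperbolic lattice point estimate in a convenient
form. Call a function on $\SL(\Z)$ \emph{basic} if it is the indicator of a
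coset $\sigma_0\Gamma$, where $\Gamma$ is a congruence subgroup containing $-1$.
For a linear combination $\Phi$ of basic functions, let $\|\Phi\|$ be the
infimum of the sum of the absolute values of the coefficients, over all such
representations. A product of basic functions is basic or zero, so
$\|\Phi_1\Phi_2\|\le\|\Phi_1\|\,\|\Phi_2\|$. Let $\mathbb E\Phi$ be the average
of $\Phi$ over any group $\SL(\Z/\ell\Z)$ through which it factors. We write
$|\sigma|^2$ for the sum of the squares of the entries of $\sigma$.

\begin{lemma}
If $\Phi\ge0$ and $X\ge2$, then, with an absolute implied constant,
\[
\sum_{|\sigma|^2\le X}\Phi(\sigma)\ll X\,\mathbb E\Phi+X^{3/4}\|\Phi\|.
\]
\end{lemma}

\begin{proof}
In the hyperbolic plane $\mathbb H$ we have
$|\sigma|^2=2\cosh\operatorname{dist}(i,\sigma i)$. Let $\mathcal D$ be the disc
of radius $1$ about $i$. Define $\lambda\ge2$ by $2\cosh(\lambda-2)=X$, and let
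$\omega(\sigma)$ be the measure of the set of pairs $(z,w)\in\mathcal D^2$ with
$\operatorname{dist}(z,\sigma w)\le\lambda$. Then $\omega\ge0$, and
$\omega(\sigma)=\operatorname{vol}(\mathcal D)^2$ when $|\sigma|^2\le X$. By
positivity and linearity it is enough to prove, for basic $\Phi$, that
\begin{equation}
\sum_\sigma\omega(\sigma)\Phi(\sigma)=c_X\,\mathbb E\Phi+O(X^{3/4}),
\label{lattice}
\end{equation}
where $c_X\ll X$ depends only on $X$.

Let $\Phi$ be the indicator of $\sigma_0\Gamma$. Let $T$ be the operator on
$L^2(\Gamma\backslash\mathbb H)$ which integrates a function over the disc of
radius $\lambda$ about each point. The left side of \eqref{lattice} equals
$2\langle T\phi_1,\phi_2\rangle$, where $\phi_1$ and $\phi_2$ are the sums of
the $\Gamma/\{\pm1\}$-translates of the indicators of $\mathcal D$ and
$\sigma_0^{-1}\mathcal D$. Both functions have integral
$\operatorname{vol}(\mathcal D)$. Both are bounded by an absolute constant,
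because $\Gamma\subset\SL(\Z)$. Their $L^2$ norms are therefore $O(1)$.

On constants $T$ is multiplication by the area of the disc, which is $O(X)$, and
$\operatorname{vol}(\Gamma\backslash\mathbb H)=\pi/(3\,\mathbb E\Phi)$. So the
projections of $\phi_1,\phi_2$ to the constants give the main term in
\eqref{lattice}. On the orthogonal complement the spectrum of the Laplacian lies
in $[3/16,\infty)$ by Selberg's theorem \cite{Se}. It thus consists of numbers
$s(1-s)$ with $1/2\le\Re s\le3/4$. The operator $T$ is a function of the
Laplacian, and its value at $s(1-s)$ is the integral of $(\Im z)^s$ over the
disc of radius $\lambda$ about $i$ (see \cite[Chapters 1 and 7]{I3}). On this
disc $X^{-1}\ll\Im z\ll X$ and $(\Re z)^2\ll X\Im z$. The integral is therefore
\[
\ll X^{1/2}\int_{X^{-1}\ll y\ll X}y^{\Re s-3/2}\,dy\ll X^{3/4},
\]
and \eqref{lattice} follows.
\end{proof}

We can now prove the distribution estimate. Put $D=x^\theta$, where
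\begin{equation}
\theta=\tfrac{11}{10},\quad N=x^{0.105}\quad(g=2);\qquad
\theta=1-\tfrac1{4g},\quad N=1\quad(g\ge3). \label{level}
\end{equation}

\begin{proposition}
Let $I\subset[0,3x]$ be an interval of length $x$, and let $n_0\bmod q$ be any
residue class. Let $\mathcal E(d)$ be the number of $n\in I$ with
$n\equiv n_0\pmod q$ and $d\mid f(n)$, minus $x$ times the density of the
integers satisfying these two conditions. If $\alpha_u,\beta_v\in[-1,1]$ and
$\beta$ is supported on squarefree numbers, then
\begin{equation}
\sum_{u\le D/N}\ \sum_{v\le N}\alpha_u\beta_v\,\mathcal E(uv)
\ll_f q^3x^{1-1/(350g)}. \label{bilinear}
\end{equation}
\end{proposition}

\begin{proof}
The two conditions define at most $\rho(d)$ classes modulo $[q,d]$, so
$\mathcal E(d)\ll d^\epsilon$. This settles the case $g\ge3$. For $g=2$ it
disposes of the terms with $u\le x^{0.89}$. It remains to treat the ranges
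\[
U<u\le2U,\qquad x^{0.89}\le U\le x^{0.995},
\]
when $f(X)=aX^2+bX+c$. The discriminant $\Delta$ of $f$ is not a square.

To a root $\nu\in[0,u)$ of $f$ modulo $u$ we attach the integral form
\[
Q_{u,\nu}(X,Y)=auX^2+(2a\nu+b)XY+\frac{f(\nu)}uY^2 .
\]
It has discriminant $\Delta$ and coefficients $O(U)$. There are
$O(Ux^\epsilon)$ pairs $(u,\nu)$, and they give distinct forms. For any integral
form $Q$ of discriminant $\Delta$ and any squarefree $v$, let $e_v(Q,t)$ be the
indicator of the conditions
\[
v\mid Q(t,1),\qquad
\frac{\partial Q}{\partial X}(t,1)\equiv2an_0+b\pmod{2aq},
\]
and let $\bar e_v(Q)$ be its mean over $t\in\Z$. When $Q=Q_{u,\nu}$ and
$n=\nu+ut$, these conditions say that $uv\mid f(n)$ and $n\equiv n_0\pmod q$.
The polynomial $Q(t,1)$ has at most two roots modulo a prime not dividing
$\Delta$. It therefore has $O(v^\epsilon)$ roots modulo $v$, and
$\sum_{v\le N}\bar e_v(Q)\ll x^\epsilon$.

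Put $K=\lceil(x/U)^{2/3}\rceil$ and cut $\Z$ into blocks $B$ of $K$ consecutive
integers. Define
\[
S_B(Q)=\sum_{t\in B}\sum_{v\le N}\beta_v\bigl(e_v(Q,t)-\bar e_v(Q)\bigr).
\]
For given $(u,\nu)$, the condition $\nu+ut\in I$ puts $t$ in a subinterval of
$[-1,3x/U]$ of length $x/u$. At most $2K$ of its integers lie in incomplete
blocks. For each of these the sum over $v$ is $O(x^\epsilon)$, by the divisor
bound. Hence the range $U<u\le2U$ contributes to \eqref{bilinear} at most
\begin{equation}
\sum_B\sum_{u,\nu}|S_B(Q_{u,\nu})|+O(KUx^\epsilon), \label{blocks}
\end{equation}
where $B$ runs over $O(x/(UK))$ blocks.

Fix representatives $Q_0$ of the finitely many $\SL(\Z)$-classes of forms of
discriminant $\Delta$. We claim that each $Q_{u,\nu}$ equals some
$Q_0\circ\sigma$ with $|\sigma|^2\ll U$. Let $w_1,w_2$ be the columns of
$\sigma$. If $\Delta<0$, the claim follows from $Q_0(w_1),Q_0(w_2)\ll U$. If
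$\Delta>0$, write $Q_0=L_1L_2$ with real linear forms $L_1,L_2$. Then
$L_1(w_1)L_2(w_1)=au$. After multiplying $\sigma$ by a power of a fixed
hyperbolic automorph of $Q_0$, we have
$|L_1(w_1)|\asymp|L_2(w_1)|\asymp U^{1/2}$. The numbers $L_1(w_1)L_2(w_2)$ and
$L_2(w_1)L_1(w_2)$ have sum $2a\nu+b$ and difference $\pm\sqrt\Delta$. So
$L_1(w_2),L_2(w_2)\ll U^{1/2}$, which proves the claim.

We shall apply Lemma 3 to $\Phi(\sigma)=S_B(Q_0\circ\sigma)^2$, and we begin
with its norm. Put $q_1=2a|\Delta|q$. Then $e_v(Q_0\circ\sigma,t)$ is the
product of an indicator depending only on $\pm\sigma$ and $t$ modulo $q_1$, and
of the indicators of
\begin{equation}
Q_0\bigl(\sigma\tbinom t1\bigr)\equiv0\pmod p
\qquad(p\mid v,\ p\nmid q_1). \label{iso}
\end{equation}
The first factor and its mean over $t$ have norm at most $q_1^3$. For $p$ as in
\eqref{iso}, the form $Q_0$ has $\varrho_p\in\{0,2\}$ isotropic lines modulo
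$p$. For fixed $t$, the indicator of \eqref{iso} is thus a sum of $\varrho_p$
basic functions. Its mean over $t$ is
\[
\frac1p\Bigl(\varrho_p-\mathbf 1\bigl(p\mid Q_0(\sigma\tbinom10)\bigr)\Bigr),
\]
which has norm at most $4/p\le2$. By the Chinese remainder theorem, $\bar e_v$
is the product of the means of these factors. So $e_v$ and $\bar e_v$ both have
norm $O(q^3x^\epsilon)$, and
\begin{equation}
\|\Phi\|\ll q^6K^2N^2x^\epsilon. \label{norm}
\end{equation}

Now consider $\mathbb E\Phi$. Multiplying $\sigma$ on the right by
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ preserves the
average, and it replaces $B$ by $B+s$. It is therefore enough to bound the mean
of $S_{B+s}(Q)^2$ over $s\in\Z$, uniformly in $Q$. For a class $\mu\bmod w$ put
\[
\mathcal F_{w,\mu}(s)=\#\{t\in B+s:\ t\equiv\mu\ (\mathrm{mod}\ w)\}-K/w.
\]
Its mean square is $\{K/w\}(1-\{K/w\})\le K/w$. Let $d=(w,w')$. Once $s\bmod d$
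is fixed, the residues of $s$ modulo $w$ and $w'$ are independent, and
$\mathcal F_{w,\mu}$ has conditional mean $(d/w)\mathcal F_{d,\mu}(s)$. By the
Cauchy--Schwarz inequality, the mean of $\mathcal F_{w,\mu}\mathcal F_{w',\mu'}$
is at most
\[
\frac{d^2}{ww'}\cdot\frac Kd=\frac K{[w,w']}
\]
in absolute value. The set on which $e_v(Q,\cdot)=1$ consists of
$O(qx^\epsilon)$ classes modulo $2aqv$. It follows that
\begin{equation}
\mathbb E\Phi\ll q^2x^\epsilon\sum_{v,v'\le N}\frac K{q[v,v']}
\ll qKx^{2\epsilon}. \label{mean}
\end{equation}

We rename $\epsilon$. Lemma 3 with \eqref{norm} and \eqref{mean} gives
\[
\sum_{u,\nu}S_B(Q_{u,\nu})^2\ll q^6x^\epsilon\bigl(KU+K^2N^2U^{3/4}\bigr).
\]
By the Cauchy--Schwarz inequality, \eqref{blocks} is
\[
\ll q^3x^{1+\epsilon}\Bigl(K^{-1/2}+NU^{-1/8}+\frac{KU}x\Bigr)
\ll q^3x^{1+\epsilon}\bigl(x^{-1/600}+x^{-1/160}\bigr).
\]
Summing over $O(\log x)$ values of $U$ gives \eqref{bilinear}.
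\end{proof}

\section{Proof of Theorem 1; Theorem 2}

With Section 4 in mind we prove slightly more than Theorem 1. Fix $k$ and a
finite set of admissible polynomials with degrees in $[2,G]$. We allow
$(f_1,\dots,f_k)$ to be any admissible tuple whose members have the form
$f(X+h)$, with $f$ in this set and $h$ an integer in $[0,\log x]$. Put
\[
F=f_1\cdots f_k,\qquad\kappa=\frac1{10^4G},\qquad R=x^\kappa,\qquad
z_0=x^\delta.
\]
Here $\delta>0$ is sufficiently small in terms of $k$ and the fixed set, and $x$
is sufficiently large in terms of these and $\delta$. Implied constants may
depend on $k$ and the fixed set. They do not depend on the shifts $h$, nor on
$\delta$ until $\delta$ is fixed at the end of the proof. The symbol $o(1)$
refers to $x\to\infty$ with $\delta$ fixed. We call a quantity \emph{moderate}
if its absolute value is at most $e^{O(1/\delta)}$.

Let $\rho_i(d)$ and $\rho_F(d)$ count the roots of $f_i$ and $F$ modulo $d$. The
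resultants of the $f_i$ are nonzero and at most $(\log x)^{O(1)}$ in absolute
value. Hence no prime $p\ge z_0$ divides two of the numbers $f_i(n)$. A star on
a sum restricts it to those $n\in(x,2x]$ for which $F(n)$ has no prime factor
below $z_0$. We have $\rho_F(p)\le\min(kG,p-1)$ and
$\rho_F(p)\le\sum_i\rho_i(p)$, so \eqref{pit} gives
\begin{equation}
V:=\prod_{p<z_0}\Bigl(1-\frac{\rho_F(p)}p\Bigr)\gg(\log x)^{-k}. \label{V}
\end{equation}

We first construct the weight. Let $\mathcal S$ be the set of squarefree numbers
with no prime factor below $z_0$. For $p\ge z_0$ put
\[
\xi_i(p)=\frac{\rho_i(p)}{p-\rho_i(p)},\qquad
\psi_{i,p}(n)=\xi_i(p)-\bigl(1+\xi_i(p)\bigr)\mathbf 1\bigl(p\mid f_i(n)\bigr),
\]
and extend $\xi_i$ multiplicatively to $\mathcal S$. If $W$ is a polynomial in
the symbols $\mathbf 1(p\mid f_i(n))$, let $\langle W\rangle$ be its expectation
when these symbols are replaced by independent $\{0,1\}$-valued variables with
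means $\rho_i(p)/p$. Then
\begin{equation}
\langle\psi_{i,p}\rangle=0,\qquad\langle\psi_{i,p}^2\rangle=\xi_i(p).
\label{orth}
\end{equation}

For fixed $t>2\delta$ we have
\begin{equation}
\bigl(1+o(1)\bigr)\frac t{4\delta}\le
\sum_{r\in\mathcal S,\ r\le x^t}\xi_i(r)\le\bigl(1+o(1)\bigr)\frac t\delta.
\label{mass}
\end{equation}
Indeed, the sum is at most $\prod_{z_0\le p\le x^t}(1+\xi_i(p))$, and
\eqref{pit} gives the upper bound. For the lower bound, consider the
$r\in\mathcal S$ composed of primes up to $x^{t/2}$, weighted by $\xi_i(r)$.
Their total weight is $(1+o(1))t/(2\delta)$. The weighted mean of $\log r$ is
$\sum_{z_0\le p\le x^{t/2}}\rho_i(p)(\log p)/p\le(t/2)\log x$. So at least half
of the weight comes from $r\le x^t$.

Let $J=\lfloor\log k/\log8\rfloor$. For $1\le j\le J$ define
\[
t_j=\frac{4\kappa}{8^j},\qquad\pi_j=\frac{8^j}{16kJ},\qquad
\mathcal S_j=\{r\in\mathcal S:\ x^{t_j/8}<r\le x^{t_j}\}.
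\]
We have $\sum_{j=1}^J\pi_j<1$. Complete the definitions by $t_0=0$,
$\mathcal S_0=\{1\}$ and $\pi_0=1-\sum_{j=1}^J\pi_j$. Put
\[
M_{i,j}=\sum_{r\in\mathcal S_j}\xi_i(r),\qquad
\Psi_{i,j}=M_{i,j}^{-1/2}\sum_{r\in\mathcal S_j}\prod_{p\mid r}\psi_{i,p}.
\]
By \eqref{mass}, $M_{i,j}\ge t_j/(9\delta)\ge1$ for $j\ge1$. By \eqref{orth},
the products $\prod_i\Psi_{i,j_i}$ are orthonormal for $\langle\,\cdot\,\rangle$.
Our weight is
\begin{equation}
\Lambda=\sum_{\substack{0\le j_1,\dots,j_k\le J\\
t_{j_1}+\dots+t_{j_k}\le\kappa}}\ \prod_{i=1}^k\pi_{j_i}^{1/2}\,\Psi_{i,j_i}.
\label{weight}
\end{equation}
Let $\Lambda_i$ be obtained from $\Lambda$ by putting
$\mathbf 1(p\mid f_i(n))=0$ for all $p$. This replaces $\Psi_{i,j}$ by
$M_{i,j}^{1/2}$. We have $\Lambda(n)=\Lambda_i(n)$ whenever $f_i(n)$ has no
prime factor up to $R$.

Regard $j_1,\dots,j_k$ as independent random indices with law $(\pi_j)$. By
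orthonormality, $\langle\Lambda^2\rangle$ is the probability that
$\sum_lt_{j_l}\le\kappa$. In the same way, $\langle\Lambda_i^2\rangle$ is the
expectation of the square of
\[
\sum_{j:\ t_j\le\kappa-\sum_{l\ne i}t_{j_l}}(\pi_jM_{i,j})^{1/2}.
\]
Since $\pi_jt_j=\kappa/(4kJ)$ for $j\ge1$, the sum $\sum_{l\ne i}t_{j_l}$ has
mean at most $\kappa/4$. With probability at least $1/2$ it is at most
$\kappa/2$. In that event every $j$ is allowed, because $t_j\le\kappa/2$.
Therefore
\begin{equation}
\langle\Lambda^2\rangle\le1,\qquad
\langle\Lambda_i^2\rangle\ge\frac12J^2\frac{\kappa}{36kJ\delta}
=\frac{\kappa J}{72k\delta}. \label{gain}
\end{equation}

We also need crude upper bounds. Expanding \eqref{weight} writes $\Lambda$ as a
combination of the indicators of the conditions
\begin{equation}
d_1\mid f_1(n),\ \dots,\ d_k\mid f_k(n)\qquad(d_1,\dots,d_k\in\mathcal S),
\label{cond}
\end{equation}
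with $d_1\cdots d_k\le R$. As $\pi_j\le1\le M_{i,j}$, each coefficient is at
most
\[
\prod_{i=1}^k\prod_{z_0\le p\le R}(1+\xi_i(p))\le\delta^{-k}
\]
in absolute value. A positive integer of size $x^{O(1)}$ has $O(1/\delta)$ prime
factors $p\ge z_0$. It follows that $\Lambda^2$ and $\Lambda_i^2$ are
combinations of the indicators \eqref{cond} with $d_1\cdots d_k\le R^2$ and with
moderate coefficients. In $\Lambda_i^2$ only $d_i=1$ occurs. It also follows
that $\Lambda(n)$ and $\Lambda_i(n)$ are moderate for every $n\in(x,2x]$.

The next proposition passes from $\langle\,\cdot\,\rangle$ to actual sums. When
an index $i$ is under discussion, $g$ is the degree of $f_i$, and $\theta,D,N$
are given by \eqref{level}. Put
\[
X_i=xV\langle\Lambda_i^2\rangle,\qquad
E_i(d)=\sums_{d\mid f_i(n)}\Lambda_i(n)^2-X_i\frac{\rho_i(d)}d.
\]

\begin{proposition}
We have
\begin{equation}
\sums_n\Lambda(n)^2=xV\bigl(\langle\Lambda^2\rangle+O(\delta)\bigr).
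\label{total}
\end{equation}
If $\alpha_u,\beta_v\in[-1,1]$ are supported on $\mathcal S$, then
\begin{equation}
\sum_{\substack{u\le D/N,\ v\le N\\(u,v)=1}}\alpha_u\beta_vE_i(uv)
\ll\delta xV. \label{rem}
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{rem}. Let
\[
T(n)=\Lambda_i(n)^2\sum_{\substack{u\le D/N,\ v\le N\\uv\mid f_i(n)}}
\alpha_u\beta_v.
\]
This is moderate on $(x,2x]$. A term with $(u,v)>1$ can occur only if
$p^2\mid f_i(n)$ for some $z_0\le p\le N$, and this happens for $O(x/z_0+N)$
values of $n$. By \eqref{V} such terms contribute $o(xV)$. So it is enough to
show that
\begin{equation}
\sums_nT(n)=xV\bigl(T_0+O(\delta)\bigr),\qquad
T_0=\langle\Lambda_i^2\rangle\sum_{(u,v)=1}\alpha_u\beta_v
\frac{\rho_i(uv)}{uv}. \label{T}
\end{equation}
The sum of $\rho_l(d)/d$ over $d\in\mathcal S$, $d\le x^2$, is $O(1/\delta)$ for
every $l$. Hence $T_0$ is moderate.

Apply Lemma 1 with $z=z_0$ and $s=\kappa/\delta$, and put
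$\varpi^\pm(n)=\sum_{e\mid F(n)}\lambda_e^\pm$. The essential point is that
\begin{equation}
e^{O(1/\delta)}s^{-s/2}
=\exp\Bigl(O\Bigl(\frac1\delta\Bigr)
-\frac\kappa{2\delta}\log\frac\kappa\delta\Bigr)\ll\delta. \label{beats}
\end{equation}
We have
\[
\sum_{x<n\le2x}\bigl(\varpi^+(n)-\varpi^-(n)\bigr)\ll s^{-s/2}xV+R^2.
\]
Since $T$ is moderate, \eqref{beats} gives
\[
\sums_nT(n)=\sum_{x<n\le2x}\varpi^+(n)T(n)+O(\delta xV).
\]

The function $\varpi^+\Lambda_i^2$ is a combination, with moderate coefficients,
of the indicators of at most $R^4$ residue classes with moduli at most $R^3$.
Write $f_i(X)=f(X+h)$, and apply Proposition 1 to $f$ on $(x+h,2x+h]$ for each
class. This replaces the last sum by $x$ times the mean value of the periodic
function $\varpi^+T$. The error is a moderate multiple of
$R^{13}x^{1-1/(350G)}$, which is $o(xV)$.

The periods of $\varpi^+$ and $T$ are coprime, so the mean of the product is the
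product of the means. The mean of $\varpi^+$ is $V(1+O(s^{-s/2}))$. To find the
mean of $T$, expand $\Lambda_i^2$ as in \eqref{cond}. The density of the $n$
with $uv\mid f_i(n)$ and $d_l\mid f_l(n)$ for $l\ne i$ equals
\[
\frac{\rho_i(uv)}{uv}\prod_{l\ne i}\frac{\rho_l(d_l)}{d_l}
\]
if $uv$ and the $d_l$ are pairwise coprime, and it is zero otherwise. Thus the
mean of $T$ differs from $T_0$ only through terms in which some prime $p\ge z_0$
divides two of $u$, $v$ and the $d_l$. Since $\rho_i(p^2)\le G$, these terms
total at most a moderate multiple of $\sum_{p\ge z_0}p^{-2}$. So the mean of $T$
is $T_0+o(1)$, and another use of \eqref{beats} gives \eqref{T}.

The same argument with $T=\Lambda^2$ and $T_0=\langle\Lambda^2\rangle$ proves
\eqref{total}. In that case each residue class is counted with error $O(1)$, and
Proposition 1 is not needed.
\end{proof}

We now sieve the values of one polynomial with the weight in place.

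\begin{proposition}
Let $\mathcal G_i$ be the set of $n$ for which \eqref{good} holds. Then
\[
\sums_{n\in\mathcal G_i}\Lambda(n)^2\ge\frac{\delta X_i}{40}-O(\delta xV).
\]
\end{proposition}

\begin{proof}
Put
\[
\tau=0.9,\quad L=0.97\quad(g=2);\qquad
\tau=1-\tfrac1{4g},\quad L=\tfrac43\quad(g\ge3),
\]
and let $z=D^{1/4}$, $y=D^\tau$ and $w_p=1-\log p/\log y$. Note that
$z>x^{1/5}>R$.

Suppose that $f_i(n)$ has no prime factor below $z$, that no square of a prime
in $[z,y)$ divides it, and that
\[
\sum_{z\le p<y,\ p\mid f_i(n)}w_p<L.
\]
Since $w_p\le0$ for $p\ge y$, we obtain
\[
\Omega(f_i(n))<L+\frac{\log f_i(n)}{\log y}=L+\frac g{\theta\tau}+o(1).
\]
For $g=2$ we have $L+g/(\theta\tau)<2.991$. For $g\ge3$ we have
$\theta\tau\ge1-1/(2g)$, so $L+g/(\theta\tau)\le g+29/15$. In both cases
$n\in\mathcal G_i$ and $\Lambda(n)=\Lambda_i(n)$. The condition on squares fails
for only $O(x/z+y)=o(xV)$ values of $n$, and $\Lambda_i$ is moderate. Therefore
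\begin{equation}
\sums_{n\in\mathcal G_i}\Lambda(n)^2\ge
\sums_{(f_i(n),P(z))=1}\Lambda_i(n)^2
\Bigl(1-\frac1L\sum_{\substack{z\le p<y\\p\mid f_i(n)}}w_p\Bigr)-o(xV),
\label{richert}
\end{equation}
where $P(z)$ is the product of the primes in $[z_0,z)$.

We apply Lemma 2 with $\mathcal P=\{p\ge z_0\}$ and a small $\epsilon$ depending
only on $G$. By \eqref{pit}, $V_{f_i}(x^t)=(1+o(1))\delta/t$ for fixed
$t>\delta$. First let $c_n=\Lambda_i(n)^2$ for the $n$ allowed by the star, and
$c_n=0$ otherwise. Take $X=X_i$ and $Y=D$, and factor the functions $\chi_l^-$
with levels $D/N$ and $N$. Each remainder then has the form \eqref{rem}. So the
term $1$ in \eqref{richert} contributes at least
\[
\frac{2e^\gamma\delta X_i}\theta\bigl(\log3-O_G(\epsilon)\bigr)-O(\delta xV).
\]

Next divide $[1/4,\tau)$ into $O(1/\epsilon)$ intervals $[t,t')$ of length at
most $\epsilon$. For each of them apply the upper bound of Lemma 2 to the
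sequence
\[
c_n\sum_{\substack{D^t\le p<D^{t'}\\p\mid f_i(n)}}w_p,
\qquad\text{with}\quad
X=X_i\sum_{D^t\le p<D^{t'}}w_p\frac{\rho_i(p)}p,\quad Y=D^{1-t'}.
\]
We have $Y^{1/3}\le z$, so sifting only up to $Y^{1/3}$ gives an upper bound for
the corresponding part of \eqref{richert}. The remainder at $d\mid P(Y^{1/3})$
is $\sum_pw_pE_i(pd)$. Since $Y\ge D^{1-\tau}\ge N$, we may factor $\chi_l^+$
with levels $Y/N$ and $N$. Join $p$ to the first factor. The resulting variable
$u$ is at most $D/N$, and it determines $p$, which is its only prime factor not
below $z$. So each remainder again has the form \eqref{rem}. By \eqref{pit}, the
main term is
\[
\bigl(1+O(\epsilon)\bigr)\frac{2e^\gamma\delta X_i}{\theta(1-t')}
\int_t^{t'}\Bigl(1-\frac\zeta\tau\Bigr)\frac{d\zeta}\zeta.
\]

Adding these estimates, we find that the right side of \eqref{richert} is at
least
\[
\frac{2e^\gamma\delta X_i}\theta
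\Bigl(\log3-\frac{\mathcal I}L-O_G(\epsilon)\Bigr)-O(\delta xV),
\qquad
\mathcal I=\int_{1/4}^\tau\frac{1-\zeta/\tau}{\zeta(1-\zeta)}\,d\zeta.
\]
For $g=2$ we have $\mathcal I=\log27-\frac{10}9\log\frac{15}2<1.0571$, so
$\log3-\mathcal I/L>0.0088$. For $g\ge3$ we have $\mathcal I\le\log4$, so
$\log3-\mathcal I/L>0.05$. In both cases $2e^\gamma/\theta>3.2$. As
$3.2\cdot0.0088>1/40$, the proposition follows when $\epsilon$ is small enough.
\end{proof}

Recall that $Z(n)$ counts the indices $i$ with $n\in\mathcal G_i$. From
Proposition 3, \eqref{gain} and \eqref{total} we get
\[
\sums_n\bigl(Z(n)-m\bigr)\Lambda(n)^2\ge
xV\Bigl(\frac{\kappa J}{2880}-m-O(\delta)\Bigr).
\]
If $k\ge e^{CGm}$ with a large absolute constant $C$, then
$\kappa J\ge2880(m+1)$. We now fix $\delta$ so small that the right side is at
least $xV/2$. The summands on the left are bounded independently of $x$, and
they are positive only when $Z(n)\ge m+1$. By \eqref{V},
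\begin{equation}
\sums_{Z(n)\ge m+1}1\gg\frac x{(\log x)^k}, \label{count}
\end{equation}
uniformly in the shifts. This proves Theorem 1.

Now let $f$ be one admissible polynomial of degree $g\ge2$, and let
$k=\lceil e^{Cgm}\rceil$. Apply the lower bound of Lemma 2 to the integers up to
$H$, with $Y=H^{4/5}$ and $|E(d)|\le\rho(d)$. For large $H$ it gives
$\gg_fH/\log H$ integers $h\le H$ such that $f(h)$ has no prime factor below
$H^{1/5}$. So there are distinct positive integers $h_1,\dots,h_k\ll_f(gk)^5$
for which no $f(h_i)$ has a prime factor $p\le gk$.

The tuple of polynomials $f(X+h_i)$ is admissible. Indeed, a prime $p\le gk$
does not divide their product at $X=0$, and modulo a prime $p>gk$ the product
has at most $gk$ roots. Theorem 1 now yields the following result, of which
\eqref{gaps} is the case $f=X^2+1$.

\begin{theorem}
Let $f$ be an admissible polynomial of degree $g\ge2$. Let $a_1<a_2<\cdots$ be
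the positive integers $a$ with $f(a)>0$ and $\Omega(f(a))\le r_g$. Then for
every $m\ge1$
\[
\liminf_{j\to\infty}\,(a_{j+m}-a_j)\ll_f e^{C'gm},
\]
where $C'$ is an absolute constant.
\end{theorem}

One can also make the values close together, instead of the arguments. The
polynomials $X^2+h_i$, where the $h_i$ are the first $k$ primes above $2k$, form
an admissible tuple. Hence infinitely many squares are followed, within a
distance $e^{O(m)}$, by $m+1$ integers with at most two prime factors each.

\section{Frequency of small gaps}

Let $f$ be as in Theorem 2. Let $b_1<b_2<\cdots$ be those members $b$ of the
sequence $(a_j)$ for which every prime factor of $f(b)$ exceeds $b^{1/6}$. By
Lemma 1 there are $O(x/\log x)$ of them up to $x$. We show that a positive
proportion of them begin a short cluster. The passage from \eqref{count} to this
statement is a Cauchy--Schwarz argument of the kind used for primes in
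\cite{GPY4}.

Fix $m\ge1$ and $0<\eta\le1$. Put $H=\eta\log x$ and $k=\lceil e^{Cgm}\rceil$,
and let $W$ be the product of the primes up to $gk$. Implied constants may now
depend on $f$, $m$ and $\eta$. If $\mathcal H$ is any set of $k$ multiples of
$W$ in $[1,H]$, then the polynomials $f(X+h)$, $h\in\mathcal H$, form an
admissible tuple. There are $\gg(\log x)^k$ such sets. The bound \eqref{count}
holds for all of them with the same $\delta$, which we may take as small as we
wish.

Let $\mathcal N(n)$ be the number of $h\in[1,H]$ for which $f(n+h)$ has no prime
factor below $x^\delta$. Let $\mathcal B$ be the set of $n\in(x,2x]$ such that
$(n,n+H]$ contains at least $m+1$ of the $b_j$. An integer $n$ counted by
\eqref{count} lies in $\mathcal B$, and it is counted for at most
$\mathcal N(n)^k$ sets $\mathcal H$. Summing over $\mathcal H$, we obtain
\begin{equation}
x\ll\sum_{n\in\mathcal B}\mathcal N(n)^k\le
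|\mathcal B|^{1/2}\Bigl(\sum_{x<n\le2x}\mathcal N(n)^{2k}\Bigr)^{1/2}.
\label{cs}
\end{equation}

We claim that the last sum is $O(x)$. Let $\mathcal R(h)$ be the resultant of
$f(X)$ and $f(X+h)$. It is a polynomial in $h$ which vanishes at no nonzero
integer. Take distinct $h_1,\dots,h_l\in[1,H]$ with $l\le2k$. The product of the
$f(X+h_i)$ has exactly $l\rho(p)$ roots modulo $p$, unless $p$ divides some
$\mathcal R(h_i-h_j)$. So by Lemma 1 and \eqref{pit}, the number of
$n\in(x,2x]$ for which no $f(n+h_i)$ has a prime factor below $x^\delta$ is
\begin{equation}
\ll\frac x{(\log x)^l}\prod_{i<j}
\exp\Bigl(gl\sum_{p\mid\mathcal R(h_i-h_j)}\frac1p\Bigr). \label{upper}
\end{equation}
For any fixed $A>0$ we have
\[
\sum_{0<|h|\le H}\exp\Bigl(A\sum_{p\mid\mathcal R(h)}\frac1p\Bigr)
\ll\sum_{0<|h|\le H}\ \sum_{e\mid\mathcal R(h)}\frac{\mu^2(e)}{e^{1/2}}\ll H.
\]
Indeed, the divisors $e>H$ contribute $O(1)$ for each $h$, by the divisor bound.
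A squarefree $e\le H$ divides $\mathcal R(h)$ for $O(He^{-1+\epsilon})$ values
of $h$. By H\"older's inequality, the sum of \eqref{upper} over
$h_1,\dots,h_l$ is therefore $O(xH^l(\log x)^{-l})=O(x)$. Expanding
$\mathcal N(n)^{2k}$ now proves the claim.

It follows from \eqref{cs} that $|\mathcal B|\gg x$. For $n\in\mathcal B$, let
$b_j$ be the first term greater than $n$. Then $x<b_j\le3x$ and
$b_{j+m}-b_j\le H\le\eta\log b_j$. Each $j$ arises from at most $H$ values of
$n$. Replacing $x$ by $x/3$, we arrive at our last result.

\begin{theorem}
For fixed $m\ge1$ and $\eta>0$, and all large $x$,
\[
\#\{j:\ b_j\le x,\ \ b_{j+m}-b_j\le\eta\log b_j\}
\gg_{f,m,\eta}\frac x{\log x}\gg_f\#\{j:\ b_j\le x\}.
\]
\end{theorem}

\end{document}
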